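\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfT}{\mathsf{T}}
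\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title[Non-ellipsoidal bodies with the Eshelby property]
{Non-ellipsoidal bodies with the Eshelby uniformity property for all loadings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Eshelby conjecture, elastic inclusions, anisotropic elasticity,
potentials, convex integration}
\subjclass[2020]{74B05; 74E05; 35R35; 42B20}

\begin{document}

\begin{abstract}
A uniform eigenstrain in an ellipsoidal region of an elastic solid produces a
uniform strain in that region. In isotropic solids, no other bounded connected
open set has this property for all eigenstrains. Disconnected examples were
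known only for special loadings. We construct, for every elasticity tensor and
in every dimension $d\geq2$, non-ellipsoidal sets that are uniformly strained
by all eigenstrains. They are compact and connected, have connected complement
and negligible boundary, and equal the closure of their interior. The interior
consists of infinitely many homothetic copies of an arbitrarily prescribed
convex set. In particular, disconnected uniformly strained inclusions exist for
axisymmetric eigenstrains, which was an open question. We also determine
exactly which Eshelby tensors occur and, in the isotropic case, which shapes
the components can have.
\end{abstract}

\maketitle
{\parskip=0pt \tableofcontents}

\section{Introduction}

Many models of precipitates, polycrystals and composites rest on one explicit
solution of linear elasticity. Suppose that a bounded region of an infinite
homogeneous solid undergoes a uniform stress-free strain, or eigenstrain.
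{\sc J.\,D. Eshelby} \cite{eshelby57} found that, if the region is an
ellipsoid, the strain it acquires under the constraint of the surrounding
matrix is again uniform. He later conjectured that this singles out the
ellipsoids \cite{eshelby61}. One speaks of the \emph{weak} conjecture when
uniformity is assumed for all eigenstrains, and of the \emph{strong} conjecture
when it is assumed for a single nonzero one.

The positive results on both conjectures concern connected open sets, and one
may ask whether this hypothesis is needed. For a pure dilatation of an isotropic
solid it is. In that case the problem reduces to a scalar obstacle problem,
from which {\sc L. Liu} \cite{liu} obtained uniformly strained inclusions with
several components. For any other eigenstrain in three dimensions the
biharmonic potential enters as well, and the boundary has to satisfy more
equations than it has degrees of freedom. {\sc H. Mortazavi}
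\cite[Remark 2.3]{mortazavi} leaves open whether disconnected examples exist
for eigenstrains with exactly two equal principal values. To our knowledge, no
set other than the ellipsoid was known to be uniformly strained by all
eigenstrains.

We show that such sets exist in abundance. Our first main result is
Theorem~\ref{thm:main}, which may be summarized as follows.

\begin{theorem*}
For every elastic medium and every bounded open convex set $D$, there is a
compact connected set $K$, with connected complement and boundary of measure
zero, in which every uniform eigenstrain produces a uniform strain. The interior
of $K$ is dense in $K$ and consists of infinitely many homothetic copies of $D$.
\end{theorem*}

For example, a union of disjoint cubes can respond to every eigenstrain exactly
as a ball does, although no single polyhedron has the uniformity property
\cite{rodin}. Thus Eshelby's conjecture, even in its weak form, requires the
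\emph{interior} of the inclusion to be connected. Connectedness of the body and
of the matrix is not enough.

We obtain the characteristic function of $K$ as a limit of smooth densities
with values in $[0,1]$. Each density already produces the right strain wherever
it equals $1$, and each step assigns a fixed fraction of the undecided volume to
the inclusion or to the matrix. The difficulty is that the strain depends
nonlocally on the density, so that a later step could spoil what has been
achieved. We overcome it by deriving the density and all the strains from one
scalar potential. Cutting off this potential shields the components already
built exactly, and leaves us free to carve a connected matrix around them.

Our second main result, Theorem~\ref{thm:converse}, shows that the construction
reaches everything that is possible in two respects.

\begin{theorem*}
The Eshelby tensors of bounded sets with the uniformity property form exactly
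the relative interior of the convex hull of the Eshelby tensors of flat layers.
In an isotropic medium, the shapes that occur as components of such a set are
exactly the convex ones.
\end{theorem*}

We close the introduction with some bibliographical remarks. The planar
conjecture goes back to {\sc G.\,P. Sendeckyj} \cite{sendeckyj}. In
three-dimensional isotropic elasticity, the weak conjecture was proved for
Lipschitz domains by {\sc H. Kang \& G.\,W. Milton} \cite{kang.milton} and in
\cite{liu}. For results on anisotropic media see \cite{yuan}. The strong
conjecture holds when the principal values are all equal or all different
\cite{ammari}. The state of the remaining case, including a theorem of
{\sc Song}, is presented in \cite{mortazavi}. Disconnected inclusions were
studied in the plane by {\sc H. Kang, E. Kim \& G.\,W. Milton} \cite{kkm}, and
in all dimensions in \cite{liu,ljl}.

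Several of our tools are adapted from other contexts. The convex hull of the
layer tensors is familiar from the theory of sequential laminates
\cite{francfort.murat,avellaneda}. Iterating localized plane waves inside an
open set of matrices is the basic mechanism of convex integration
\cite{dacorogna.marcellini,muller.sverak}. Clearing the denominator of a
rational projection in order to obtain a potential is the device used by
{\sc B. Rai\c{t}\u{a}} \cite{raita} for operators of constant rank.

\subsection{Structure of the paper}
Section~\ref{sec:setting} contains the notation and the precise statements, and
Section~\ref{sec:prel} some auxiliary lemmas. In Section~\ref{sec:proof} we
deduce Theorem~\ref{thm:main} from two propositions, one for each phase. These
are proved in Sections~\ref{sec:grains} and~\ref{sec:matrix}.
Section~\ref{sec:adm} contains the proof of Theorem~\ref{thm:converse} and some
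examples.

\section{Setting and main results}\label{sec:setting}

Throughout, $d\geq2$. We write $|E|$ for Lebesgue measure, $B_r(x)$ for open
balls, $B_r\coloneqq B_r(0)$, and $a\odot\xi\coloneqq(a\otimes\xi+\xi\otimes a)/2$.
The Fourier transform is $\hat g(\xi)\coloneqq\int e^{-ix\cdot\xi}g(x)\de x$.
A \emph{smooth ball} is the image of $\overline B_1$ under a diffeomorphism of
$\Rd$.

\subsection{The inclusion problem}
Let $\bC$ be an elasticity tensor, that is, a symmetric positive definite linear
map on $\R^{d\times d}_{\rm sym}$. An eigenstrain $e^\ast$ in a bounded
measurable set $E$ produces a displacement $u$ whose strain $e(u)$ is square
integrable and satisfies
\begin{equation}\label{eq:problem}
\operatorname{div}\big(\bC e(u)-\chi_E\,\sigma\big)=0\quad\text{in }\Rd,
\qquad\sigma\coloneqq\bC e^\ast .
\end{equation}
For $\xi\neq0$ the acoustic tensor $\bA[\xi]a\coloneqq\big(\bC(a\odot\xi)\big)\xi$
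is positive definite, and we set
\[
\Gamma(\xi)\sigma\coloneqq\big(\bA[\xi]^{-1}\sigma\xi\big)\odot\xi .
\]
The function $\Gamma$ is smooth, even and $0$-homogeneous, and its values are
linear maps on $\R^{d\times d}_{\rm sym}$. For scalar $g\in L^2(\Rd)$ we define
$\sfG g$ by $\widehat{\sfG g}\coloneqq\hat g\,\Gamma$. Taking Fourier transforms
in \eqref{eq:problem} gives $e(u)=(\sfG\chi_E)\sigma$.

\begin{definition}
A bounded measurable set $E$ with $|E|>0$ has the \emph{uniformity property with
tensor $\bP$} if $\sfG\chi_E=\bP$ almost everywhere in $E$.
\end{definition}

This means that $e(u)=\bP\bC e^\ast$ in $E$ for every $e^\ast$. The product
$\bP\bC$ is the Eshelby tensor of $E$.

\subsection{The cone of layer tensors}
The tensor $\Gamma(n)$ plays the role of $\bP$ for a flat layer with normal $n$.
We let
\[
\cH\coloneqq\conv\Gamma(\Sd),\qquad
\cC\coloneqq\{tY:t\geq0,\ Y\in\cH\},\qquad
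V\coloneqq\operatorname{span}\cH,\qquad M\coloneqq\dim V .
\]
Since $\Gamma(\xi)\bC$ is a projection onto $\{a\odot\xi:a\in\Rd\}$, the linear
functional $\tau(Y)\coloneqq\tr(Y\bC)/d$ satisfies
\begin{equation}\label{eq:tau}
\tau(\Gamma(\xi))=1\quad\text{for all }\xi\neq0 .
\end{equation}
Hence $\cC$ is a closed convex cone with compact base $\cH$. We denote by
$\cC^\circ$ its interior in $V$. Then $\tau>0$ on $\cC^\circ$,
$\cC^\circ+\cC\subset\cC^\circ$, and the relative interior of $\cH$ is
$\ri\cH=\cC^\circ\cap\{\tau=1\}$.

By Cramer's rule,
\begin{equation}\label{eq:symbols}
L(\xi)\coloneqq\det\bA[\xi]\qquad\text{and}\qquad
\bB[\xi]\coloneqq L(\xi)\Gamma(\xi)
\end{equation}
are homogeneous polynomials of degree $m\coloneqq2d$, and $L>0$ away from the
origin. Let $\sL\coloneqq L(\nabla)$ and $\sB\coloneqq\bB[\nabla]$. Both act on
scalar functions, and $\sB$ takes values in $V$. For $\varphi\in\Cc(\Rd)$,
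$\beta\in C^\infty(\R)$ and $n\in\Sd$ we have
\begin{equation}\label{eq:potential}
\sfG(\sL\varphi)=\sB\varphi,\qquad
\sB\big[\beta(x\cdot n)\big]=\beta^{(m)}(x\cdot n)\,L(n)\Gamma(n).
\end{equation}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\bC$ be any elasticity tensor, let $\bP\in\ri\cH$, and let $D\subset\Rd$ be
nonempty, bounded, open and convex. There is a compact set $K\subset\Rd$, with
interior $\Omega$, such that:
\begin{enumerate}
\item $K$ and $\Omega$ have the uniformity property with tensor $\bP$;
\item $K=\bigcap_jK_j$ for smooth balls $K_j$ with $K_{j+1}\subset\inte K_j$;
in particular, $K$ and $\Rd\setminus K$ are connected;
\item $K=\overline\Omega$ and $|K\setminus\Omega|=0$;
\item $\Omega$ has infinitely many components, each of the form $x+rD$ with
$r>0$, and their closures are pairwise disjoint.
\end{enumerate}
Moreover, if $d=3$ and $\bP$ is the tensor of a solid ellipsoid $E$, then for
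every $\delta>0$ one can arrange that $K\subset E$ and $|E\setminus K|<\delta$.
\end{theorem}

The theorem also bears on smooth inclusions. Without further geometric control,
an almost uniform strain does not force an almost ellipsoidal shape.

\begin{corollary}[Lack of stability]\label{cor:unstable}
For every $\bP\in\ri\cH$ there is a decreasing sequence of smooth balls $K_j$
with $\inf_j|K_j|>0$ such that
\[
\lim_{j\to\infty}\|\sfG\chi_{K_j}-\bP\|_{L^p(K_j)}=0
\quad\text{for all }p\in(1,\infty),
\qquad
\liminf_{j\to\infty}\ \inf_{F\text{ convex}}|K_j\triangle F|>0 .
\]
\end{corollary}

The assumptions on $\bP$ and on $D$ cannot be dropped.

\begin{theorem}\label{thm:converse}
Let $\Omega$ have the uniformity property with tensor $\bP$.
\begin{enumerate}
\item The tensor $\bP$ belongs to $\ri\cH$.
\item If $\bC$ is isotropic and $\Omega=\inte\overline\Omega$, then every
component of $\Omega$ is convex.
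\end{enumerate}
\end{theorem}

We now state the two intermediate results on which Theorem~\ref{thm:main}
rests. Fix $\bP\in\ri\cH$ and $D$. A \emph{grain} is a set $x+r\overline D$ with
$r>0$. For $\rho\in\Cc(\Rd)$ we put
\[
X_\rho\coloneqq\bP-\sfG\rho .
\]
This is a smooth $V$-valued function. It tends to $\bP$ at infinity by the
Riemann--Lebesgue lemma, and $\tau(X_\rho)=1-\rho$ by \eqref{eq:tau}.

\begin{definition}\label{def:adm}
A function $\rho\in\Cc(\Rd)$ is \emph{admissible} if $\rho\geq0$ and there is a
finite, possibly empty, union $Z(\rho)$ of pairwise disjoint grains such that
\[
X_\rho=0\quad\text{on }Z(\rho),\qquad
X_\rho\in\cC^\circ\quad\text{on }\Rd\setminus Z(\rho).
\]
\end{definition}

An admissible $\rho$ satisfies $\rho\leq1$ and $Z(\rho)=\{\rho=1\}$. The zero
function is admissible.

\begin{proposition}[Growth of the inclusion]\label{prop:grains}
There is $\vartheta_1>0$ with the following property. Let $\rho$ be admissible
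and let $0<\rho(x_0)<1$. For every sufficiently small $r>0$ there is
$\varphi\in\Cc(B_r(x_0))$ such that $\rho'\coloneqq\rho-\sL\varphi$ is
admissible. Its grains are those of $\rho$, together with new grains contained
in $B_r(x_0)$ whose total measure is at least $\vartheta_1\rho(x_0)^M|B_r|$.
\end{proposition}

Here $\int\rho'=\int\rho$, and $X_{\rho'}=X_\rho+\sB\varphi$ by
\eqref{eq:potential}. The operation has no effect outside $B_r(x_0)$, so it can
be performed simultaneously in finitely many disjoint balls.

\begin{proposition}[Shaping the matrix]\label{prop:matrix}
Let $\rho$ be admissible, let $\delta>0$, and put $\gamma\coloneqq1/(4M)$. Each
of the following can be achieved by an admissible $\rho'$ with
$Z(\rho')=Z(\rho)$ and $|\int\rho'-\int\rho|<\delta$.
\begin{enumerate}
\item[(a)] Given a nonnegative $f\in\Cc(\Rd\setminus Z(\rho))$, one has
$\{\rho'>0\}=\{\rho>0\}\cup\{f>0\}$.
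\item[(b)] Given disjoint closed balls $A_1,\dots,A_N$ and $n_i\in\Sd$ with
$X_\rho-\gamma\Gamma(n_i)\in\cC^\circ$ on $A_i$, one has
$\{\rho'>0\}\subset\{\rho>0\}$, and $\rho'$ vanishes on an open subset of
$\bigcup_iA_i$ of measure at least $\frac\gamma8\sum_i|A_i|$.
\item[(c)] Given a closed segment $I$ disjoint from $Z(\rho)$, one has
$\{\rho'>0\}\subset\{\rho>0\}$, and $\rho'$ vanishes in a neighbourhood of $I$.
\end{enumerate}
\end{proposition}

\subsection{Comparison with other works}
The disconnected inclusions of \cite{liu,ljl} have a Newtonian potential with
constant Hessian, which in isotropic elasticity accounts for dilatations. The
planar pairs of \cite{kkm} are uniformly strained under some elastic loadings
and not under others. The set $\Omega$ of Theorem~\ref{thm:main} works for all
loadings at once, in any medium. It therefore answers the question of
\cite[Remark~2.3]{mortazavi} affirmatively in the class of bounded open sets.

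There is no conflict with the rigidity theorems of
\cite{kang.milton,liu,ammari,mortazavi}. Their proofs use that the displacement
is a single affine map on the inclusion. In our examples it is affine on each
grain, but these affine maps need not agree, even though $K$ is connected.

Two questions are not settled here. Our sets have infinitely many components,
and we do not know whether finitely many can suffice in three dimensions. We
also make no claim on the open cases of the strong conjecture for connected open
sets.

\section{Preliminaries}\label{sec:prel}

We fix $\eta\in\Cc(B_1;[0,1])$ with $\eta=1$ on $B_{1/2}$. For $t\in(0,1)$ we
also fix a smooth $1$-periodic function $b_t$ such that
\begin{equation}\label{eq:profile}
-t\leq b_t\leq1,\qquad\int_0^1b_t=0,\qquad
b_t=1\ \text{ on }J_t\coloneqq(0,t/3)+\mathbb Z .
\end{equation}
Such a function exists because $t/3<t(1-t/3)$.

\subsection{Convexity}

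\begin{lemma}\label{lem:cone}
The following hold.
\begin{enumerate}
\item If $w\in L^1(\Sd)$ is nonnegative and not almost everywhere zero, then
$\int_{\Sd}w\,\Gamma\de n\in\cC^\circ$.
\item Every $Y\in\cC$ can be written as $\sum_{i=1}^Mc_i\Gamma(n_i)$ with
$c_i\geq0$ and $\sum_ic_i=\tau(Y)$.
\item If $Y\in\cC^\circ$ and $\tau(Y)\geq1/2$, then
$Y-\gamma\Gamma(n)\in\cC^\circ$ for some $n\in\Sd$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The integral belongs to $\cC$. If it were a boundary point, some nonzero
linear functional $\lambda$ on $V$ would be nonnegative on $\cC$ and vanish at
it. The homogeneous polynomial $\lambda(\bB[\,\cdot\,])$ would then vanish on a
subset of $\Sd$ of positive measure, hence identically. This contradicts the
definition of $V$.

(2) This is Carath\'eodory's theorem for cones, combined with \eqref{eq:tau}.

(3) In (2), some $c_i$ is at least $1/(2M)=2\gamma$. Thus
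$Y/2-\gamma\Gamma(n_i)\in\cC$, and we add $Y/2\in\cC^\circ$.
\end{proof}

\subsection{Fourier analysis}

\begin{lemma}[Potentials]\label{lem:T}
There is a linear map $\sfT\colon\Cc(\Rd)\to C^\infty(\Rd)$ with
$\sB\sfT g=\sfG g$ and $\sL\sfT g=g$. If $g_k\in\Cc(\Rd)$ are supported in a
fixed compact set $F$ and $g_k\rightharpoonup0$ in $L^2$, then $\sfT g_k\to0$ in
$C^\infty_{\rm loc}(\Rd\setminus F)$.
\end{lemma}

\begin{proof}
Define
\[
\sfT g(x)\coloneqq\frac1{(2\pi)^d}\int_{\Rd}
\Big(e^{ix\cdot\xi}-\chi_{B_1}(\xi)\sum_{j<m}\frac{(ix\cdot\xi)^j}{j!}\Big)
\frac{\hat g(\xi)}{L(i\xi)}\de\xi .
\]
For $x$ in a bounded set the integrand is bounded by
$C(1+|\xi|)^{-m}|\hat g(\xi)|$. The function $\sfT g$ is real and smooth, and
the two identities follow by differentiating under the integral sign.

The functions $\hat g_k$ are uniformly bounded and tend to zero pointwise. Since
$m>d$, dominated convergence gives $\sfT g_k\to0$ locally uniformly. Outside $F$
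these functions solve the elliptic equation $\sL\psi=0$, so there the
convergence extends to all derivatives by interior estimates.
\end{proof}

\begin{lemma}[Plane waves]\label{lem:waves}
Let $f\in\Cc(\Rd)$, $x_0\in\Rd$ and $n\in\Sd$. Let $b\in C^\infty(\R)$ be either
compactly supported, or periodic with mean zero. Put
$g_k(x)\coloneqq f(x)\,b(k(x-x_0)\cdot n)$. Then $g_k\rightharpoonup0$ in $L^2$
and $\|\sfG g_k-g_k\Gamma(n)\|_{L^\infty}\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
We may take $x_0=0$. In both cases $b(s)=\int e^{ist}\de\mu(t)$ for a finite
complex measure $\mu$ with no atom at $0$. The $g_k$ are bounded in $L^2$, and
$\hat g_k(\xi)=\int\hat f(\xi-ktn)\de\mu(t)\to0$ for every $\xi$. This gives the
weak convergence. Moreover,
\[
\|\sfG g_k-g_k\Gamma(n)\|_{L^\infty}\leq
\iint|\Gamma(\xi+ktn)-\Gamma(n)|\,|\hat f(\xi)|\de\xi\de|\mu|(t).
\]
As $\Gamma$ is even and $0$-homogeneous, $\Gamma(\xi+ktn)\to\Gamma(n)$ for
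$t\neq0$. We conclude by dominated convergence.
\end{proof}

\subsection{Smooth balls}

\begin{lemma}\label{lem:balls}
Let $K$ be a smooth ball and let $W$ be a connected open set containing
$\Rd\setminus\inte K$. Let $A_1,\dots,A_N$ be disjoint closed Euclidean balls in
$W\cap\inte K$. Then there is a smooth ball $K'$ with
\[
\Rd\setminus W\subset\inte K',\qquad K'\subset\inte K\setminus\bigcup_iA_i .
\]
\end{lemma}

\begin{proof}
Write $K=\Phi(\overline B_1)$. For $t<1$ close to $1$, the interior of
$K''\coloneqq\Phi(\overline B_t)$ contains the compact set $\Rd\setminus W$. The
shell $\Sigma\coloneqq\inte K\setminus K''$ is connected and lies in
$W'\coloneqq W\cap\inte K$. A path in $W$ from a point of $W'$ to the exterior
of $K$ meets $\Sigma$ before it leaves $\inte K$. Hence $W'$ is connected.

Since $d\geq2$, the compactly supported diffeomorphisms of $W'$ act transitively
on $N$-tuples of distinct points. So one of them moves the centres of the $A_i$
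into $\Sigma$. Preceding it by radial contractions supported near the $A_i$, we
obtain a diffeomorphism $\Psi$ of $\Rd$, compactly supported in $W'$, with
$\Psi(\bigcup_iA_i)\subset\Sigma$. The set $K'\coloneqq\Psi^{-1}(K'')$ has the
required properties.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section we take Propositions~\ref{prop:grains} and~\ref{prop:matrix} for
granted.

\subsection{The inductive step}
A \emph{stage} is a pair $(\rho,K)$ in which $\rho$ is admissible, $K$ is a
smooth ball, and $\supp\rho\subset\inte K$. Its \emph{undecided region} is the
nonempty open set $G\coloneqq\inte K\setminus Z(\rho)$.

\begin{proposition}\label{prop:step}
There is $\vartheta\in(0,1)$ with the following property. For every stage
$(\rho,K)$ and every $\delta>0$ there is a stage $(\rho',K')$, with undecided
region $G'$, such that:
\begin{enumerate}
\item $K'\subset\inte K$, and every grain of $\rho$ is a grain of $\rho'$;
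\item $|G'|\leq(1-\vartheta)|G|$;
\item every point of $G$ is within distance $\delta$ of both
$Z(\rho')\setminus Z(\rho)$ and $\Rd\setminus K'$;
\item $|\int\rho'-\int\rho|<\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:matrix} finitely many times, with tolerances
whose sum is less than $\delta$. This ensures (4). All the densities below are
supported in $\inte K$.

\smallskip\noindent{\sc Step 1: a positive background.}
Choose a finite set $S\subset G$ such that every point of $G$ is within
$\delta/2$ of $S$. Choose a nonnegative $f\in\Cc(G)$ which is positive on $S$
and on a set of measure greater than $\frac34|G|$.
Proposition~\ref{prop:matrix}(a) gives an admissible $\rho_1$ for which the open
set $O\coloneqq\{0<\rho_1<1\}\subset G$ contains $S$ and satisfies
$|O|>\frac34|G|$.

\smallskip\noindent{\sc Step 2: grains and cavities.}
We say that a closed ball in $O$ is of the \emph{first kind} if it is small
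enough for Proposition~\ref{prop:grains} to apply to $\rho_1$ at its centre. It
is of the \emph{second kind} if $X_{\rho_1}-\gamma\Gamma(n)\in\cC^\circ$ on it
for some fixed $n$. By Lemma~\ref{lem:cone}(3) and continuity, all small balls
about a point of $O$ where $\rho_1\leq1/2$ are of the second kind.

Take disjoint balls $A_s$ of the first kind, centred at the points $s\in S$,
with radii less than $\delta/2$ and total measure less than $\frac14|G|$. By
Vitali's covering theorem there are finite families $\mathcal F_1$ and
$\mathcal F_2$ of closed balls in $O\setminus\bigcup_sA_s$, all pairwise
disjoint and of total measure at least $\frac12|G|$, such that
\begin{itemize}
\item the balls of $\mathcal F_1$ are of the first kind, with $\rho_1>1/2$ at
their centres;
\item the balls of $\mathcal F_2$ are of the second kind.
\end{itemize}

Apply Proposition~\ref{prop:grains} in each $A_s$ and in each ball of
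$\mathcal F_1$. This does not change the field $X$ on the balls of
$\mathcal F_2$, so we may then apply Proposition~\ref{prop:matrix}(b) to them.
Call the result $\rho_2$. In the open set provided by (b), choose finitely many
disjoint closed balls that cover at least half of its measure, and call them
\emph{cavities}. The new grains and the cavities are disjoint subsets of $G$.
Their total measure is at least $\vartheta|G|$, where
\[
\vartheta\coloneqq\tfrac12\min\{2^{-M}\vartheta_1,\ \gamma/16\}.
\]

\smallskip\noindent{\sc Step 3: opening the cavities.}
For $s\in S$ pick $y_s\in\partial A_s$. This point lies in no grain and in no
cavity. The complement of finitely many disjoint compact convex sets is open and
connected. We can therefore join each $y_s$, and the centre of each cavity, to a
point outside $K$ by a polygonal path that avoids $Z(\rho_2)$.

Apply Proposition~\ref{prop:matrix}(c) to the segments of these paths, one after
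the other. We obtain an admissible $\rho'$ with $Z(\rho')=Z(\rho_2)$ which
vanishes near the paths and near the cavities. Let $W$ be the component of
$\Rd\setminus\supp\rho'$ that contains $\Rd\setminus\inte K$. It contains all
the cavities and all the points $y_s$.

Apply Lemma~\ref{lem:balls} to the cavities and to small closed balls about the
$y_s$. We get a smooth ball $K'\subset\inte K$ which contains $\supp\rho'$ in
its interior and misses the cavities and the $y_s$. Thus $(\rho',K')$ is a
stage, and (1) holds. The set $G'\subset G$ misses the new grains and the
cavities, which gives (2). Each $A_s$ contains a new grain and the point
$y_s\notin K'$, which gives (3).
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\sc Step 1: the set $K$.}
Let $(\rho_0,K_0)$ be any stage, for instance $(0,\overline B_1)$, and let
$\delta>0$. Proposition~\ref{prop:step}, applied with
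$\delta_j\coloneqq2^{-j-2}\delta$ for $j\geq0$, gives stages $(\rho_j,K_j)$ with
undecided regions $G_j$. Let $K\coloneqq\bigcap_jK_j$, and let $\Omega$ be the
union of the interiors of all the grains.

The sets $Z(\rho_j)\subset K_j$ increase, so every grain lies in $K$. Distinct
grains are disjoint, and each step adds at least one. Hence $\Omega$ satisfies
(4). The set $K$ is a decreasing intersection of compact connected sets, and its
complement is an increasing union of connected sets. This proves (2).

Boundaries of grains and of smooth balls are negligible, so
\begin{equation}\label{eq:small}
|K\setminus\Omega|\leq|K_j\setminus Z(\rho_j)|=|G_j|
\leq(1-\vartheta)^j|G_0|\longrightarrow0 .
\end{equation}
Let $x\in K\setminus\Omega$. For each $j$ the point $x$ lies in $\inte K_j$ but
not in $\inte Z(\rho_j)$, so $x\in\overline{G_j}$. By
Proposition~\ref{prop:step}(3), it is within $\delta_j$ of both
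$\overline\Omega$ and $\Rd\setminus K$. Hence $x\in\overline\Omega$ and
$x\notin\inte K$. It follows that $\Omega$ is the interior of $K$ and that (3)
holds.

We have $\chi_{Z(\rho_j)}\leq\rho_j\leq\chi_{K_j}$. By \eqref{eq:small},
$\rho_j\to\chi_K$ in $L^1$ and in $L^2$, and so $\sfG\rho_j\to\sfG\chi_K$ in
$L^2$. On any given grain, $\sfG\rho_j=\bP$ for all large $j$. This proves (1).
We also record that
\begin{equation}\label{eq:mass}
K\subset K_0,\qquad|K|\geq\int\rho_0-\frac\delta2 .
\end{equation}

\smallskip\noindent{\sc Step 2: approximation of ellipsoids.}
Let $d=3$ and let $E$ be centred at the origin. By \eqref{eq:mass} it is enough
to find an admissible $\rho_0$, supported in $\inte E$, with
$\int\rho_0>|E|-\delta/2$. We use the classical plane-wave representation of the
field of an ellipsoid. Its sign outside the ellipsoid is also exploited in
\cite{mateu}.

For $\rho\in\Cc(\R^3)$ let $R\rho(n,t)$ be the integral of $\rho$ over the plane
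$\{x\cdot n=t\}$. Fourier inversion in polar coordinates gives
\begin{equation}\label{eq:radon}
\sfG\rho(x)=-\frac1{8\pi^2}\int_{\mathbb S^2}
\partial_t^2R\rho(n,x\cdot n)\,\Gamma(n)\de n .
\end{equation}
Let $E'\coloneqq(1-\eps)E$ and let $h$ be its support function. Then
\[
R\chi_{E'}(n,t)=\tfrac12w(n)\big(h(n)^2-t^2\big)_+,\qquad
w(n)\coloneqq\frac{3|E'|}{2h(n)^3},
\]
and $w$ does not depend on $\eps$. In the sense of measures,
$-\partial_t^2R\chi_{E'}\leq w(n)$, with equality for $|t|<h(n)$.

Let $\rho$ be the convolution of $\chi_{E'}$ with a nonnegative mollifier of
small radius $r$. Then $-\partial_t^2R\rho\leq w(n)$ everywhere, with equality
for $|t|<h(n)-r$. Letting $r\to0$ in \eqref{eq:radon} identifies the tensor of
$E'$, and thus of $E$, as $\bP=\frac1{8\pi^2}\int w\,\Gamma\de n$. The
inequality then shows that $X_\rho\in\cC$ everywhere. For
$\rho_0\coloneqq(1-\eps)\rho$ we get
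\[
X_{\rho_0}=\eps\bP+(1-\eps)X_\rho\in\cC^\circ ,
\]
so $\rho_0$ is admissible. Its integral is $(1-\eps)^4|E|$, and its support lies
in $\inte E$ if $r$ is small. It remains to take $\eps$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unstable}]
Take the $K_j$ of Theorem~\ref{thm:main}, so that $|K_j\setminus K|\to0$. The
operator $\sfG$ is bounded on $L^p$ by Mikhlin's theorem. Therefore
\[
\|\sfG\chi_{K_j}-\bP\|_{L^p(K_j)}\leq
C|K_j\setminus K|^{1/p}+\|\sfG\chi_K-\bP\|_{L^p(K_j\setminus K)}\longrightarrow0 .
\]
Suppose that $|K_j\triangle F_j|\to0$ along a subsequence, with $F_j$ convex. We
may assume that $\chi_{F_j}\to\chi_K$ almost everywhere. Then $K$ agrees up to a
null set with the convex set $\liminf_jF_j$. Being the closure of its interior,
$K$ is itself convex. This is impossible, since its interior is disconnected.
\end{proof}

\section{Construction of the grains}\label{sec:grains}

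We prove Proposition~\ref{prop:grains}. We first create one grain in the
particular constant field
\[
Y_0\coloneqq\frac12\int_{\Sd}L(n)\Gamma(n)\de n\in\cC^\circ .
\]
We then treat all constant fields, and finally the variable field $X_\rho$.

\begin{lemma}\label{lem:onegrain}
There are $\varphi_0\in\Cc(B_1)$ and a grain $Z_0\subset B_1$ such that
$Y_0+\sB\varphi_0$ vanishes on $Z_0$ and belongs to $\cC^\circ$ elsewhere.
\end{lemma}

\begin{proof}
Let $h$ be the support function of $D$. Choose $g\in C^\infty(\R)$ with $g=0$ on
$(-\infty,0]$, $g^{(m)}>0$ on $(0,\infty)$, and $g^{(m)}=1$ on $[1,\infty)$. Set
\[
\psi(x)\coloneqq\int_{\Sd}g\big(x\cdot n-h(n)\big)\de n,
\qquad\text{so that}\qquad
\sB\psi(x)=\int_{\Sd}g^{(m)}\big(x\cdot n-h(n)\big)L(n)\Gamma(n)\de n .
\]
If $x\in\overline D$, the last integrand vanishes. Otherwise $x\cdot n>h(n)$ on
a nonempty open set of directions, and $\sB\psi(x)\in\cC^\circ$ by
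Lemma~\ref{lem:cone}(1).

Because $m$ is even,
\[
q_0(x)\coloneqq\frac1{m!}\int_{\Sd}(x\cdot n)_+^m\de n
=\frac1{2\,m!}\int_{\Sd}(x\cdot n)^m\de n
\]
is a polynomial, and $\sB q_0=Y_0$. We claim that
$\psi_R(x)\coloneqq R^{-m}\psi(Rx)$ converges to $q_0$ in $C^m$ on
$\{1/2\leq|x|\leq1\}$ as $R\to\infty$. For derivatives of order $j<m$ this
follows from
\[
g^{(j)}(t)=\frac{t_+^{m-j}}{(m-j)!}+O\big(1+|t|^{m-j-1}\big).
\]
For $j=m$, the bounded function $g^{(m)}(Rx\cdot n-h(n))$ equals
$\chi_{\{x\cdot n>0\}}$ unless $|x\cdot n|\leq C/R$. The exceptional directions
have measure $O(1/R)$, uniformly for $|x|\geq1/2$. This proves the claim.

Let $\varphi_0\coloneqq\eta\,(\psi_R-q_0)$ and $Z_0\coloneqq R^{-1}\overline D$.
For large $R$ we have $Z_0\subset B_{1/2}$, and $Y_0+\sB\varphi_0\in\cC^\circ$
outside $B_{1/2}$ by the claim. Inside $B_{1/2}$ we have
$Y_0+\sB\varphi_0(x)=(\sB\psi)(Rx)$, which has the required values.
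\end{proof}

The next estimate must not deteriorate as $Y$ approaches $\partial\cC$, since
the iteration gives no control on that distance.

\begin{lemma}\label{lem:cell}
There is $\vartheta_0>0$ with the following property. Let $Y\in\cC^\circ$
satisfy $t\coloneqq1-\tau(Y)>0$. Then there are $\varphi_Y\in\Cc(B_1)$ and a
finite union $Z_Y\subset B_1$ of disjoint grains such that:
\begin{enumerate}
\item $Y+\sB\varphi_Y$ vanishes on $Z_Y$ and belongs to $\cC^\circ$ elsewhere;
\item $\tau(Y+\sB\varphi_Y)<1$ everywhere;
\item $|Z_Y|\geq\vartheta_0t^M|B_1|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eps>0$ so small that $Y-\eps Y_0\in\cC$ and
$\eps\sup\tau(Y_0+\sB\varphi_0)<1$. By Lemma~\ref{lem:cone}(2),
\[
Y=\eps Y_0+\sum_{i=1}^Mc_i\Gamma(n_i),\qquad c_i\geq0,\qquad\sum_ic_i\leq1-t .
\]
Since $b_t$ has mean zero, there is a periodic $\beta$ with $\beta^{(m)}=b_t$.
For $k\geq1$ and $s\in[0,1]^M$ put
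\[
\varphi_1(x)\coloneqq-\eta(x)\,k^{-m}\sum_{i=1}^M\frac{c_i}{L(n_i)}\,
\beta(kx\cdot n_i+s_i).
\]
By \eqref{eq:potential} and the Leibniz rule,
\begin{equation}\label{eq:laminate}
Y+\sB\varphi_1=\eps Y_0+\sum_{i=1}^Mc_i
\big(1-\eta\,b_t(kx\cdot n_i+s_i)\big)\Gamma(n_i)+O(1/k).
\end{equation}
The error is uniform in $x$ and $s$, and it vanishes in $B_{1/2}$.

By \eqref{eq:profile}, the main term of \eqref{eq:laminate} lies in
$\eps Y_0+\cC$, which has positive distance from $V\setminus\cC^\circ$. The
value of $\tau$ on it is at most $\tau(Y)+t\sum_ic_i\leq1-t^2$. We can thus fix
$k$ so that, for all $s$, the field $Y+\sB\varphi_1$ takes values in
$\cC^\circ\cap\{\tau<1\}$.

This field equals $\eps Y_0$ on the open set
\[
O_s\coloneqq\{x\in B_{1/2}:kx\cdot n_i+s_i\in J_t\text{ for }i=1,\dots,M\}.
\]
By Fubini's theorem the mean of $|O_s|$ over $s\in[0,1]^M$ is
$(t/3)^M|B_{1/2}|$. Fix $s$ for which $|O_s|$ is at least this large. Choose
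finitely many disjoint balls $B_{r_j}(x_j)\subset O_s$ that cover half of its
measure, and set
\[
\varphi_Y(x)\coloneqq\varphi_1(x)
+\eps\sum_jr_j^m\,\varphi_0\Big(\frac{x-x_j}{r_j}\Big),
\qquad Z_Y\coloneqq\bigcup_j(x_j+r_jZ_0).
\]
In the $j$-th ball, $Y+\sB\varphi_Y$ is $\eps(Y_0+\sB\varphi_0)$ evaluated at
$(x-x_j)/r_j$. Hence (1) and (2) hold. Property (3) holds with
$\vartheta_0\coloneqq3^{-M}2^{-d-1}|Z_0|/|B_1|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grains}]
We may assume $x_0=0$. Let $Y\coloneqq X_\rho(0)$, so that $Y\in\cC^\circ$ and
$1-\tau(Y)=\rho(0)>0$. Let $q$ be the Taylor polynomial of $\sfT\rho$ of degree
$m$ at the origin. Then $\sB q$ is the constant $\sfG\rho(0)$, and so
\[
X_\rho+\sB(\sfT\rho-q)=Y .
\]
For $r$ so small that $\overline B_r$ misses $Z(\rho)$, define
\[
\varphi(x)\coloneqq\eta(x/r)\,(\sfT\rho-q)(x)+(r/2)^m\varphi_Y(2x/r),
\qquad\rho'\coloneqq\rho-\sL\varphi .
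\]
We examine $X_{\rho'}=X_\rho+\sB\varphi$. Outside $B_r$ it equals $X_\rho$. In
$B_{r/2}$ it equals $(Y+\sB\varphi_Y)(2x/r)$. In $B_r\setminus B_{r/2}$ it
equals $Y+O(r)$, because there $|\nabla^j(\sfT\rho-q)|\leq Cr^{m+1-j}$ for
$j\leq m$.

Consequently, for small $r$, the field $X_{\rho'}$ vanishes on
$Z(\rho)\cup\frac r2Z_Y$ and lies in $\cC^\circ$ elsewhere. Also
$\rho'=1-\tau(X_{\rho'})>0$ in $B_r$. Hence $\rho'$ is admissible, and the
volume bound holds with $\vartheta_1\coloneqq2^{-d}\vartheta_0$.
\end{proof}

\section{Construction of the matrix}\label{sec:matrix}

We now prove Proposition~\ref{prop:matrix}. To make the density vanish exactly
on a prescribed set, we multiply it by a suitable factor. This perturbs the
strain everywhere, including on the grains. The next lemma removes that
perturbation by a correction placed where the density is far from zero.

\begin{lemma}[Shielding]\label{lem:shield}
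Let $\rho$ be admissible and let $F$ be a compact set disjoint from $Z(\rho)$.
Let $g_k\in\Cc(\Rd)$ and $Y_k\colon\Rd\to V$ vanish outside $F$. Assume that:
\begin{enumerate}
\item $\rho+g_k\geq0$, and $g_k\rightharpoonup0$ in $L^2$;
\item $\|\sfG g_k-Y_k\|_{L^\infty}\to0$;
\item on $F$, the fields $X_\rho-Y_k$ take values in a fixed compact set
$\mathcal Q\subset\cC^\circ$.
\end{enumerate}
Then there are $h_k\in\Cc(\{\rho>1/2\}\setminus F)$, tending to zero uniformly,
such that $\rho_k\coloneqq\rho+g_k+h_k$ is admissible for large $k$. Moreover,
$Z(\rho_k)=Z(\rho)$ and $\int\rho_k\to\int\rho$.
\end{lemma}

\begin{proof}
Choose $\zeta\in\Cc(\{\rho>1/2\}\setminus F)$ equal to $1$ on an open set
$O\supset Z(\rho)$. If $Z(\rho)$ is empty, take $\zeta=0$ and $O=\emptyset$. By
Lemma~\ref{lem:T}, $\zeta\,\sfT g_k\to0$ uniformly with all derivatives. Put
$h_k\coloneqq-\sL(\zeta\,\sfT g_k)$. Then $\rho_k\geq0$ for large $k$, and
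$\int\rho_k\to\int\rho$. By \eqref{eq:potential},
\[
X_{\rho_k}=X_\rho-\sfG g_k+\sB(\zeta\,\sfT g_k).
\]
In $O$ the last two terms cancel, so there $X_{\rho_k}=X_\rho$. Outside $O$, the
difference between $X_{\rho_k}$ and $X_\rho-Y_k$ tends to zero uniformly, and
$X_\rho-Y_k$ takes values in
\[
\mathcal Q\cup X_\rho(\Rd\setminus O)\cup\{\bP\}.
\]
This is a compact subset of $\cC^\circ$, because $X_\rho\to\bP$ at infinity.
Hence $X_{\rho_k}\in\cC^\circ$ outside $O$ for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:matrix}]
In each case we apply Lemma~\ref{lem:shield} and take $\rho'\coloneqq\rho_k$
with $k$ large. The correction $h_k$ is small and is supported where
$\rho+g_k=\rho>1/2$. Therefore $\rho'$ has the same zero set as $\rho+g_k$.

\smallskip\noindent(a) Take $F\coloneqq\supp f$, $g_k\coloneqq f/k$,
$Y_k\coloneqq0$ and $\mathcal Q\coloneqq X_\rho(F)$.

\smallskip\noindent(b) The hypothesis implies that $X_\rho\in\cC^\circ$ on
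$F\coloneqq\bigcup_iA_i$, so $F$ misses $Z(\rho)$. Let $A_i'$ be the open ball
concentric with $A_i$ and of half its measure. Choose
$a_i\in\Cc(\inte A_i;[0,1])$ equal to $1$ on $A_i'$, and set
\[
g_{k,i}(x)\coloneqq-\rho(x)a_i(x)\,b_\gamma(kx\cdot n_i),\qquad
g_k\coloneqq\sum_ig_{k,i},\qquad Y_k\coloneqq\sum_ig_{k,i}\Gamma(n_i).
\]
Conditions (1) and (2) follow from $b_\gamma\leq1$ and Lemma~\ref{lem:waves}.
Since $-1\leq g_{k,i}\leq\gamma$, on $A_i$ we have
\[
X_\rho-Y_k\in\big(X_\rho(A_i)-\gamma\Gamma(n_i)\big)+[0,2]\,\Gamma(n_i).
\]
The right-hand side is a compact subset of $\cC^\circ$, so (3) holds. Finally,
$\rho+g_k$ vanishes on the open set $\{x\in A_i':kx\cdot n_i\in J_\gamma\}$,
whose measure tends to $\frac\gamma6|A_i|$.

\smallskip\noindent(c) Let $x_0\in I$ and let $n\in\Sd$ be orthogonal to $I$.
Choose $a\in\Cc(\Rd\setminus Z(\rho);[0,1])$ equal to $1$ near $I$, and
$b\in\Cc(\R;[0,1])$ equal to $1$ near $0$. Set $F\coloneqq\supp a$ and
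\[
g_k(x)\coloneqq-\rho(x)a(x)\,b\big(k(x-x_0)\cdot n\big),\qquad
Y_k\coloneqq g_k\Gamma(n).
\]
Again (1) and (2) follow from Lemma~\ref{lem:waves}, and (3) holds with
$\mathcal Q\coloneqq X_\rho(F)+[0,1]\,\Gamma(n)$. For every $k$, the function
$\rho+g_k$ vanishes near $I$.

\smallskip
In (b) and (c) the function $\rho+g_k$ vanishes wherever $\rho$ does. This gives
$\{\rho'>0\}\subset\{\rho>0\}$.
\end{proof}

\section{Attainable tensors and shapes}\label{sec:adm}

It remains to prove Theorem~\ref{thm:converse}. For its second part we adapt the
finite-difference argument of \cite[Lemma~3.1]{mortazavi}. There the function
$v$ below vanishes on the inclusion, whereas here it is only locally constant.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
(1) Write $\chi\coloneqq\chi_\Omega$. By Plancherel's theorem,
\[
|\Omega|\,\bP=\int_\Omega\sfG\chi\de x
=\frac1{(2\pi)^d}\int_{\Rd}|\hat\chi(\xi)|^2\,\Gamma(\xi)\de\xi .
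\]
Passing to polar coordinates and using Lemma~\ref{lem:cone}(1), we get
$\bP\in\cC^\circ$. By \eqref{eq:tau}, $\tau(\bP)=1$.

\smallskip\noindent(2) For isotropic $\bC$, the matrix $\Gamma(n)\mathrm{Id}$ is
a fixed positive multiple of $n\otimes n$. Let $N$ be the Newtonian potential
with $\Delta N=\chi$. Then $\nabla^2N$ equals a constant matrix $\Lambda$ in
$\Omega$. As in (1), $\Lambda$ is positive definite and has trace one. The
function $U(x)\coloneqq\frac12x\cdot\Lambda x-N(x)$ belongs to
$W^{2,p}_{\rm loc}$ for all $p<\infty$ and satisfies
\[
\Delta U=1-\chi\quad\text{in }\Rd,\qquad\nabla^2U=0\quad\text{in }\Omega .
\]

We claim that $U$ is convex. Fix $e\in\Sd$, put $v\coloneqq\partial_eU$, and for
$h>0$ let $f_h(x)\coloneqq v(x+he)-v(x)$. At infinity
$f_h\to h\,e\cdot\Lambda e>0$, so $f_h^-\coloneqq\max\{-f_h,0\}$ has compact
support. Testing the equation
$-\Delta f_h=\partial_e\big(\chi(\cdot+he)-\chi\big)$ with $f_h^-$ gives
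\begin{equation}\label{eq:test}
\int_{\Rd}|\nabla f_h^-|^2\de x
=\int_\Omega\big[(\partial_ef_h^-)(y-he)-(\partial_ef_h^-)(y)\big]\de y .
\end{equation}
Since $v$ is locally constant in $\Omega$, for almost every $y\in\Omega$ and
$h>0$ we have
\[
(\partial_ef_h^-)(y)=\partial_h\big(v(y+he)-v(y)\big)^-,\qquad
(\partial_ef_h^-)(y-he)=-\partial_h\big(v(y)-v(y-he)\big)^- .
\]
The function $v$ is absolutely continuous on almost every line parallel to $e$.
Integrating \eqref{eq:test} over $h\in(0,H)$, we find
\[
\int_0^H\!\!\int_{\Rd}|\nabla f_h^-|^2\de x\de h
=-\int_\Omega\Big[\big(v(y)-v(y-He)\big)^-+\big(v(y+He)-v(y)\big)^-\Big]\de y
\leq0 .
\]
Thus $f_h\geq0$ for almost every $h$, and by continuity for every $h$. As $e$ is
arbitrary, the claim follows.

On a component $\Omega_1$ of $\Omega$, the function $U$ agrees with an affine
function $\ell$. The convex function $U-\ell$ is nonnegative and vanishes on
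$\Omega_1$, hence on the open set $\conv\Omega_1$. There $\Delta U=0$, that is,
$\chi=1$ almost everywhere. Therefore
$\conv\Omega_1\subset\inte\overline\Omega=\Omega$. Since $\conv\Omega_1$ is
connected, it equals $\Omega_1$.
\end{proof}

We end with three illustrations.

\begin{example}[Isotropic solids]
Let $d=3$, with shear modulus $\mu>0$ and Poisson's ratio $\nu\in(-1,1/2)$. Then
\[
\Gamma(n)\sigma=\frac1\mu\Big((\sigma n)\odot n
-\frac{n\cdot\sigma n}{2(1-\nu)}\,n\otimes n\Big).
\]
The entries of $\Gamma$ span the restrictions to $\mathbb S^2$ of all quartic
forms, so $M=15$. Sets with the uniformity property therefore realize a
$14$-dimensional family of Eshelby tensors, while the tensors of ellipsoids
depend on five parameters. Each tensor of this family is realized by a union of
disjoint balls, and also by a union of disjoint cubes.
\end{example}

\begin{example}[Inhomogeneities]
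Fill the set $K$ of Theorem~\ref{thm:main} with a second material $\bC_1$. Given
$e_1\in\R^{d\times d}_{\rm sym}$, let $u$ solve \eqref{eq:problem} for $E=K$ and
$\sigma=(\bC-\bC_1)e_1$, and put $e_\infty\coloneqq e_1-\bP\sigma$. The strain
$e_\infty+e(u)$ equals $e_1$ in $K$ and solves the two-phase problem with remote
strain $e_\infty$. By uniqueness for that problem, the linear map
$e_1\mapsto e_\infty$ is injective, hence onto. So the strain in $K$ is uniform
for every filling and every remote load.
\end{example}

\begin{example}[Other differential constraints]
The construction uses only that $\Gamma$ is the quotient of a homogeneous
polynomial by a positive form of the same degree $m>d$, and that \eqref{eq:tau}
holds for some linear functional. The condition $m>d$ can always be arranged by
multiplying both polynomials by a power of $|\xi|^2$. Theorem~\ref{thm:main}
therefore extends to any finite list $\Gamma=(\Gamma_1,\dots,\Gamma_N)$, giving
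one set that serves $N$ prescribed media. It also extends to the orthogonal
projection onto the kernel of the symbol of a homogeneous differential operator
of constant rank, provided this kernel is nontrivial. That projection is a
quotient of the required form \cite{raita}, and its trace is a positive
constant.
\end{example}

\end{document}
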